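\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Weyl law for interior transmission eigenvalues\\ with a complex refraction index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the counting function of the interior transmission eigenvalues for a complex refraction index $n$, assuming only that $n$ is smooth and differs from $1$ on the boundary. We add to $n$ an arbitrarily small real random function whose Fourier coefficients decay more slowly than every exponential. Almost surely the spectrum is then discrete and follows the Weyl law, in discs and in sectors. Exponential decay is exactly where this breaks down: a nowhere vanishing analytic index follows the Weyl law if and only if its argument is constant.
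\end{abstract}

\tableofcontents

\section{Introduction}

This paper describes how the interior transmission eigenvalues of an absorbing medium are distributed in the complex plane. Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain, and let the refraction index $n$ be a smooth complex valued function on $\overline\Omega$. A number $k\ne0$ is an interior transmission eigenvalue when the system
\begin{equation}\label{ite}
\begin{cases}
\Delta w+k^2nw=0,\quad \Delta v+k^2v=0&\text{in }\Omega,\\
w=v,\quad \partial_\nu w=\partial_\nu v&\text{on }\partial\Omega,
\end{cases}
\end{equation}
has a nontrivial solution. Put $m=n-1$ and $\lambda=k^2$. In the unknowns $u=w-v$ and $\lambda v$, the latter still written $v$, the system becomes
\begin{equation}\label{ite2}
\begin{cases}
(\Delta+\lambda n)u+mv=0,\quad(\Delta+\lambda)v=0&\text{in }\Omega,\\
u=\partial_\nu u=0&\text{on }\partial\Omega.
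\end{cases}
\end{equation}
For the role of this problem in scattering theory, see Colton and Kress~\cite{CK} and the survey of Cakoni and Vogelius~\cite{CV}.

Let $N(t)$ count the eigenvalues with $|k|\le t$. For positive $n$ this function is well understood. Existence and discreteness were studied by P\"aiv\"arinta and Sylvester~\cite{PS}, by Cakoni, Gintides and Haddar~\cite{CGH} and by Sylvester~\cite{Sy}. Dimassi and Petkov~\cite{DP} bounded $N(t)$ from above. The Weyl law $N(t)\sim\alpha t^d$ is due to Robbiano~\cite{Ro2} when $n\ne1$ on $\partial\Omega$, and to Faierman~\cite{Fa} when $n\neq 1$ everywhere. Petkov and Vodev~\cite{PV} and Vodev~\cite{Vo} brought the remainder down to $O(t^{d-1+\eps})$. Nguyen and Nguyen~\cite{NN} treated continuous anisotropic coefficients, and Lakshtanov and Vainberg~\cite{LV} counted the real eigenvalues with signs. The index $n_1+in_2/k$, also covered in~\cite{Ro2}, has a real principal part and follows the same law.

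Much less is known when $n$ itself is complex. Robbiano proved that the spectrum is discrete if the values of $n$ are nonzero and omit a direction~\cite{Ro1}. If they lie in a narrow sector, he obtained the bound $N(t)\le Ct^d$ and a trace formula~\cite{Ro2}. That formula only sees the eigenvalues from outside the sector, and it does not determine $N(t)$. To our knowledge, no general asymptotic formula has been proved when $\arg n$ varies.

Our main results are Theorems~\ref{th:weyl} and~\ref{th:analytic}. The first says that for almost every index with $n\ne1$ on $\partial\Omega$ the spectrum is discrete and
\begin{equation}\label{weyl}
N(t)=\alpha t^d+o(t^d),\qquad \alpha=(2\pi)^{-d}\Vol(B_1)\int_\Omega\big(|n(x)|^{d/2}+1\big)\,dx,
\end{equation}
where $B_1$ is the unit ball. It also gives the angular distribution of the eigenvalues. There is no other condition on the values of $n$, and the random part of $n$ may have any smoothness short of analyticity. The second says that, on logarithmic average, no index has more eigenvalues than~\eqref{weyl} predicts, and that an analytic index with nonconstant argument has strictly fewer. So the words ``almost every'' cannot be removed.

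Weyl laws under random perturbation originate in the work of Hager and Sj\"ostrand~\cite{HS,Sj1}. The closest result is that of Bordeaux Montrieux and Sj\"ostrand~\cite{BMS}. They add a complex random potential to an elliptic operator on a closed manifold whose principal symbol omits a direction. Their coefficients must be larger than $e^{-|j|^\beta}$ at frequency $j$, for some $\beta<1/2$, and they obtain a remainder estimate, which we do not. From these papers we take the use of logarithms of determinants, the separate treatment of small singular values, and the observation~\cite{Sj1} that symmetry under transposition makes multiplicative perturbations effective. Our central step, Lemma~\ref{lem:key}, is different: a large resolvent forces a nearby index to be singular. Estimating condition numbers through the distance to singular problems is an idea of Demmel~\cite{De}. For analytic indices we use complex scaling. That complex deformations lower determinants and spoil Weyl laws was shown in other settings by Melin and Sj\"ostrand~\cite{MS,Sj2}.

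\section{Notations and background}

The domain $\Omega$ is connected. After a dilation, $\overline\Omega$ lies in the cube $\Omega'=(-\pi,\pi)^d$, which we also view as a torus. We fix a smooth extension of the index to the closed cube. We call $n\in C^\infty(\overline\Omega)$ \emph{admissible} if $n\ne1$ on $\partial\Omega$. An admissible index may vanish, and may equal $1$ inside $\Omega$.

Let
$$
\cH=L^2(\Omega)\oplus L^2(\Omega),\qquad \cD=H^2_0(\Omega)\oplus\{v\in L^2(\Omega):\Delta v\in L^2(\Omega)\}.
$$
The symbol $\|\cdot\|$ denotes the $L^2$ norm, or the operator norm between $L^2$ spaces. System~\eqref{ite2} reads $P(\lambda)(u,v)=0$, where
$$
P(\lambda):\cD\to\cH,\qquad P(\lambda)(u,v)=\big((-\Delta-\lambda n)u-mv,\ (-\Delta-\lambda)v\big).
$$
For admissible $n$ this operator is Fredholm of index $0$, as we check in Section~\ref{sec:weyl}. We say that \emph{the spectrum is discrete} if $P(\lambda_0)$ is invertible for some $\lambda_0$. The operator $R=P(\lambda_0)^{-1}\diag(n,1)$ then has a compact square. We define $\lambda_j$ by requiring that the numbers $(\lambda_j-\lambda_0)^{-1}$ be the nonzero eigenvalues of $R$, repeated according to algebraic multiplicity. This agrees with~\cite{Ro1,Ro2} and does not depend on $\lambda_0$. We set $N(t)=\#\{j:|\lambda_j|\le t^2\}$.

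The \emph{Weyl measure} of a Borel set $F\subset\C$ is
$$
\mu_n(F)=(2\pi)^{-d}\Big(\big|\{(x,\xi):n(x)\ne0,\ |\xi|^2/n(x)\in F\}\big|+\big|\{(x,\xi):|\xi|^2\in F\}\big|\Big),
$$
where $(x,\xi)$ ranges over $\Omega\times\R^d$. We have $\mu_n(t^2F)=t^d\mu_n(F)$, and the unit disc has measure $\alpha$.

The following result is from~\cite{Ro1}; it is restated in~\cite[Remark 1 and Section 4.1]{Ro2}. We need it only for Corollary~\ref{cor} and Remark~\ref{rem:ex}.

\begin{theorem}[Robbiano]\label{th:ro}
Let $n$ be admissible and without zeros in $\overline\Omega$, and let $C_e=\{r\,\overline{n(x)}:r\ge0,\ x\in\overline\Omega\}$. If $z\notin C_e\cup[0,\infty)$, then $P(rz)$ is invertible for large $r>0$, and $\|P(rz)^{-1}\|$ stays bounded as $r\to\infty$.
\end{theorem}

We also use two standard facts.

(F1) For $K$ of trace class, $|\det(I+K)|\le e^{\|K\|_1}$. If $K(z)$ is holomorphic, the order of a zero of $\det(I+K(z))$ equals the multiplicity of the family $I+K(z)$ at that point. This multiplicity is unchanged by invertible holomorphic factors, and for a family $I-zR$ it is the algebraic multiplicity of the eigenvalue $1/z$ of $R$. See~\cite{GK,GS}.

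(F2) A sequence of subharmonic functions on $\C$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. See~\cite[Theorem 4.1.9]{Ho}.

\section{Results}

For $j\in\Z^d$ let $e_j(x)=\cos(j\cdot x)+\sin(j\cdot x)$. These functions form a real orthogonal basis on the torus. Let $\sigma_j>0$ satisfy
\begin{equation}\label{sigma}
\sum_j\sigma_j|j|^p<\infty\ \text{ for all }p\ge 1,\qquad \frac{\log\sigma_j}{|j|}\to0\ \text{ as }|j|\to\infty.
\end{equation}
Let $\omega=(\omega_j)$ be independent random variables, uniform on $[-1,1]$, and put
$$
q_\omega=\sum_{j\in\Z^d}\sigma_j\omega_je_j.
$$
The function $q_\omega$ is real and smooth, and it can be made as small as we like in $C^\infty$.

\begin{theorem}\label{th:weyl}
Let $n_0\in C^\infty(\overline\Omega)$ be complex valued, assume~\eqref{sigma}, and let $n_\omega=n_0+q_\omega$. For almost every $\omega$ such that $n=n_\omega$ is admissible, the spectrum is discrete, and
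\begin{equation}\label{weylF}
\#\{j:\lambda_j\in t^2F\}=\mu_n(F)\,t^d+o(t^d)\qquad(t\to\infty)
\end{equation}
for every bounded Borel set $F\subset\C$ with $\mu_n(\partial F)=0$. In particular~\eqref{weyl} holds.
\end{theorem}

\begin{remark}
Let $I$ be an arc of the unit circle whose ends avoid a certain countable set. By~\eqref{weylF}, the number of $\lambda_j$ with $0<|\lambda_j|\le t^2$ and $\lambda_j/|\lambda_j|\in I$ is
$$
(2\pi)^{-d}\Vol(B_1)\Big(\int_{\{\bar n/|n|\in I\}}|n|^{d/2}dx+|\Omega|\,\mathbf 1_I(1)\Big)t^d+o(t^d).
$$
If $n_0$ is admissible and $\sum\sigma_j$ is small, every $n_\omega$ is admissible. The perturbation leaves the absorption $\Im n_0$ unchanged.
\end{remark}

\begin{remark}
In the plane no hypothesis is needed. Let $d=2$, let $n_0$ be any smooth function, and let $n=n_0+q_\omega+iq_{\omega'}$, with $\omega'$ an independent copy of $\omega$. When the other variables are fixed, $1\in n(\partial\Omega)$ forces $\omega_0+i\omega_0'$ to lie on finitely many smooth curves. Hence $n$ is almost surely admissible, and Theorem~\ref{th:weyl} applies with $\omega'$ fixed.
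\end{remark}

\begin{theorem}\label{th:analytic}
Let $n$ be admissible with discrete spectrum. Then
\begin{equation}\label{upper}
\limsup_{t\to\infty}\ \frac d{t^{d}}\int_1^tN(r)\frac{dr}r\le\alpha.
\end{equation}
The inequality is strict if $n$ is real analytic near a point of $\Omega$ where $\Im(\bar n\nabla n)\ne0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n$ be admissible, without zeros in $\overline\Omega$, and real analytic in $\Omega$. The spectrum is discrete and satisfies~\eqref{weyl} if and only if $\arg n$ is constant.
\end{corollary}

\begin{remark}
Since $N$ is nondecreasing, \eqref{upper} gives $\limsup t^{-d}N(t)\le e\alpha$. This is the bound of~\cite{Ro2}, with an explicit constant and without the condition on the sector. By Theorem~\ref{th:weyl}, the constant in~\eqref{upper} is optimal.
\end{remark}

\begin{remark}
Condition~\eqref{sigma} allows every nonanalytic Gevrey class, and also quasianalytic choices such as $\sigma_j=\exp(-|j|/\log(2+|j|))$. It cannot be relaxed to allow exponential decay. Indeed, let $n_0$ be as in Corollary~\ref{cor}, with nonconstant argument, and let $\sigma_j\le\delta e^{-c|j|}$ with $c>0$ and $\delta$ small. Then~\eqref{weyl} fails for every $\omega$.
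\end{remark}

\begin{remark}\label{rem:ex}
We do not determine the asymptotics of $N(t)$ for a general analytic index. Here is one explicit case, modelled on the examples of Gasymov~\cite{Ga} and Seeley~\cite{Se}. On the unit ball, the index $3+x_1+ix_2$ has exactly the same eigenvalues as the constant index $3$. So their arguments tend to $0$. After an arbitrarily small perturbation $q_\omega$ they almost surely spread, with positive density, over a sector of half-angle close to $\arcsin(1/3)$.
\end{remark}

\section{Proof of Theorem \ref{th:weyl}}\label{sec:weyl}

The proof rests on the five lemmas stated below. We first set up the semi-classical notation.

For $0<h\le1$, let $H^j_h$ be $H^j(\Omega)$ with the norm $\sum_{|\beta|\le j}\|(h\partial)^\beta f\|$, and let $\cH^j=H_h^{j+2}\oplus H_h^j$. The word ``bounded'' always means bounded uniformly in $h$. We fix $s=4d+2$. We write $\mathsf r$ for the restriction to $\Omega$, and $\cE$ for an extension operator that is bounded on every Sobolev space of nonnegative integer order and produces functions supported in a fixed compact subset of $\Omega'$. It is then bounded for the semi-classical norms too.

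With $\Lambda=\diag(1,h^2)$, put $P_h(z)=h^2\Lambda P(z/h^2)\Lambda^{-1}$. Then
\begin{equation}\label{scale}
\begin{gathered}
P_h(z)(u,v)=\big((-h^2\Delta-zn)u-mv,\ (-h^2\Delta-z)v\big),\\
\|P_h(z)^{-1}\|\le h^{-4}\|P(z/h^2)^{-1}\|.
\end{gathered}
\end{equation}
We add a subscript $n$ when the index varies. Write $P_h(z)=Q-M(z)$, where
$$
Q(u,v)=(Au-mv,\ Av),\qquad A=1-h^2\Delta,\qquad M(z)=\diag(1+zn,1+z).
$$

\begin{lemma}\label{lem:Q}
Let $n_*$ be admissible. There are $h_0>0$ and a ball $\cO\subset C^\infty(\overline\Omega)$ for the $C^{s+2}$ norm, centred at $n_*$, with the following property. For $n\in\cO$ and $h\le h_0$, the map $Q:\cD\to\cH$ is bijective. Its inverse $T$ is bounded from $\cH$ to $\cH^0$, and from $\cH^j$ to $\cH^{j+2}$ for $j=0,2,\dots,s-2$, uniformly in $n$.
\end{lemma}

From now on $h$ is small, and estimates are uniform for $z$ in bounded sets. Put $S=S(z)=TM(z)$. Then $S^k:\cH\to\cH^{2k-2}$ is bounded for $0\le 2k-2\le s$. We have $P_h(z)=(I-MT)Q$ and $(MT)^2$ is compact, so $P_h(z)$ is Fredholm of index $0$. It is invertible exactly when $I-S$ is, and then
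\begin{equation}\label{res}
P_h^{-1}=(I-S)^{-1}T=T+SP_h^{-1},\qquad (I-S)^{-1}=I+P_h^{-1}M.
\end{equation}
The first identity shows that $P_h^{-1}$ maps $\cH$ to $\cH^0$ and $\cH^0$ to $\cH^2$. Hence $R^2$ is compact, as claimed in Section~2.

Let $E(y)=(1-y)\exp(y+y^2/2+\dots+y^d/d)$, so that $E(y)=1+O(y^{d+1})$. Define
$$
K(z)=E(S(z))-I,\qquad D_h(z)=\det(I+K(z)).
$$
The operator $K$ is bounded from $\cH$ to $\cH^{2d}$. The embedding $H_h^{2d}\subset L^2$ has trace norm $O(h^{-d})$, so $\|K\|_1\le Ch^{-d}$. The determinant is holomorphic in $z$, and in $n$ along complex lines in $\cO$. If the spectrum is discrete and $z_0=h^2\lambda_0$, then
$$
I-S(z)=(I-S(z_0))\big(I-(z-z_0)h^{-2}\Lambda R\Lambda^{-1}\big).
$$
By (F1), the zeros of $D_h$ are therefore the $h^2\lambda_j$, with multiplicities. From (F1), \eqref{res} and $1/D_h=\det(I-K(I+K)^{-1})$ we get
\begin{equation}\label{crude}
\begin{gathered}
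\|(I+K)^{-1}\|\le C(1+\|P_h^{-1}\|),\\
-Ch^{-d}(1+\|P_h^{-1}\|)\le\log|D_h|\le Ch^{-d}.
\end{gathered}
\end{equation}

Finally, let
\begin{align*}
U(z)&=(2\pi)^{-d}\int_{\Omega\times\R^d}\log\Big|E\Big(\frac{1+zn(x)}{1+|\xi|^2}\Big)E\Big(\frac{1+z}{1+|\xi|^2}\Big)\Big|\,dx\,d\xi,\\
V(r,z)&=\big|\big\{(x,\xi)\in\Omega'\times\R^d:\ \big||\xi|^2-zn(x)\big|\,\big||\xi|^2-z\big|\le r\big\}\big|.
\end{align*}
The function $U$ is finite and subharmonic, and $\Delta U=2\pi\mu_n$.

\begin{lemma}\label{lem:det}
Let $n$ be admissible. Let $h\to0$ along a sequence, and let $z_h\to z$.

(i) We have $\limsup h^d\log|D_h(z_h)|\le U(z)$.

(ii) Let $0<\theta\le2$. Assume that $V(r,z_h)\le Cr^\theta$ for $\sqrt h\le r\le1$, and that $\log^+\|P_h(z_h)^{-1}\|=o(h^{-\theta/2})$. Then $h^d\log|D_h(z_h)|\to U(z)$.
\end{lemma}

\begin{lemma}\label{lem:generic}
For almost every $\omega$ such that $n_\omega$ is admissible, $P(0)$ is invertible. For each $z\notin\R$, almost surely $V(r,z)=O(r^2)$ for $0<r\le1$.
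\end{lemma}

\begin{lemma}\label{lem:key}
Let $\cO$ be as in Lemma~\ref{lem:Q}, and let $F\subset\C\setminus\R$ be compact. There are constants $L$ and $C$ such that the following holds for small $h$, for $n\in\cO$, $z\in F$ and $0<\tau\le1$. Let $J=\{j\in\Z^d:\max_i|j_i|\le L/h\}$. Assume that $P_{h,n+\zeta a}(z)$ is invertible for all $\zeta\in\C$ with $|\zeta|\le\tau$ and all $a=e_j+e_l$ with $j,l\in J$. Then
$$
\|P_{h,n}(z)^{-1}\|\le Ch^{-4d}/\tau.
$$
\end{lemma}

\begin{lemma}\label{lem:proba}
For almost every $\omega$ such that $n_\omega$ is admissible, and for almost every $z\in\C$, we have $\log^+\|P_h(z)^{-1}\|=o(1/h)$ along the sequence $h=2^{-k}$.
\end{lemma}

These lemmas give Theorem~\ref{th:weyl} as follows. By Lemmas~\ref{lem:generic} and~\ref{lem:proba} and Fubini's theorem, for almost every $\omega$ with $n_\omega$ admissible the spectrum is discrete, and Lemma~\ref{lem:det}(ii) applies with $\theta=2$ and $z_h=z$ for almost every $z$. So $h^d\log|D_h|\to U$ almost everywhere along $h=2^{-k}$. By~\eqref{crude} and (F2), the convergence holds in $L^1_{\rm loc}$. Taking Laplacians, we obtain
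\begin{equation}\label{vague}
h^d\sum_j\delta_{h^2\lambda_j}\to\mu_n
\end{equation}
against continuous functions of compact support, along the same sequence. Any $h$ can be written $c\,2^{-k}$ with $1/2<c\le1$. Passing to subsequences on which $c$ converges, and using the homogeneity of $\mu_n$, we see that~\eqref{vague} holds as $h\to0$ without restriction. With $h=1/t$ this is~\eqref{weylF}.

\subsection{Proof of Lemma \ref{lem:Q}}

Let $\mathcal G$ be the inverse of $A^2:H^2_0\to H^{-2}$. On $H_0^2$ the norms $\|Au\|$ and $\|u\|_{H^2_h}$ are uniformly equivalent. So $\mathcal G$ is bounded from the semi-classical dual of $H^2_0$ to $H^2_h$. It is also bounded from $H_h^j$ to $H_h^{j+4}$ for even $j\ge0$. To see this, write $A^2u=f$ as $h^4\Delta^2u=f-u+2h^2\Delta u$, apply the regularity theorem for the Dirichlet problem for $\Delta^2$, and argue by induction on $j$.

Choose $\chi\in C_0^\infty(\Omega)$ and $\cO$ so that $|m|\ge c>0$ on $\overline\Omega\cap\supp(1-\chi)$ for all $n\in\cO$. If $(u,v)\in\cD$ and $Q(u,v)=(f,g)$, then
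\begin{equation}\label{param}
u=\mathcal G\big(Af+mg+[A,m]v\big),\qquad v=\frac{1-\chi}m(Au-f)+A^{-1}\big(\chi g+[A,\chi]v\big),
\end{equation}
where $A^{-1}$ is the inverse on $\R^d$. The two commutators are $h$ times semi-classical operators of order one. Inserting the first formula into the second gives
$$
v=B_0(f,g)+hB_1v.
$$
Here $B_0$ is bounded from $\cH$ to $L^2$ and from $\cH^j$ to $H_h^{j+2}$, and $B_1$ is bounded on $L^2$ and on $H_h^{j+2}$. For small $h$ a Neumann series gives the regularity and the estimates for $v$. Those for $u$ follow from~\eqref{param}. In particular $Q$ is injective with closed range.

Suppose that $(a,b)\in\cH$ satisfies $\int(Au-mv)a+(Av)b=0$ for all $(u,v)\in\cD$. Taking $v=0$ gives $Aa=0$. Taking $u=0$ and $v\in C^\infty(\overline\Omega)$ gives $Ab=ma$ in $\R^d$, with $a$ and $b$ extended by zero. Hence $b\in H^2_0(\Omega)$. So $(b,a)\in\cD$ and $Q(b,a)=0$, which forces $a=b=0$. Thus $Q$ is onto.\qed

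\subsection{Proof of Lemma \ref{lem:det}}

All operators are taken at $z_h$. Let $s_i$ be the singular values of $I+K$, and let $\cN(r)$ be the number of those less than $r$. For $0<\eps<1$,
\begin{equation}\label{split}
\log|D_h|=\mathcal L_\eps-\int_0^\eps\cN(r)\frac{dr}r,\qquad\text{where }\ \mathcal L_\eps=\sum_i\log\max(s_i,\eps).
\end{equation}

\emph{The main term.} Fix a real $\phi\in C_0^\infty(B_1)$ with $\|\phi\|=1$. For $\rho=(x,\xi)$ put
$$
\phi_x(y)=h^{-d/4}\phi\big((y-x)/\sqrt h\big),\qquad\psi_\rho(y)=\phi_x(y)e^{iy\cdot\xi/h}.
$$
Then $(2\pi h)^{-d}\int|\langle f,\psi_\rho\rangle|^2d\rho=\|f\|^2$ for $f\in L^2(\R^d)$.

We say that a bounded family $X_h$ of operators on $\cH$ has the matrix symbol $\mathsf x(\rho)$ if, for all $\rho\in\Omega\times\R^d$ and $c\in\C^2$,
$$
\|X_h(\psi_\rho c)-\psi_\rho\,\mathsf x(\rho)c\|\to0,\qquad\|X_h^*(\psi_\rho c)-\psi_\rho\,\mathsf x(\rho)^*c\|\to0.
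$$
This property passes to sums, products and adjoints. By polynomial approximation it passes to entire functions, and to continuous functions of self-adjoint families. For small $h$ we have $\psi_\rho\in C_0^\infty(\Omega)$. Applying $Q$ and its formal adjoint to $\psi_\rho c$, we see that $T$ has a symbol, and that $S$ has the symbol
$$
\mathsf s=\begin{pmatrix}1+|\xi|^2&-m\\0&1+|\xi|^2\end{pmatrix}^{-1}\begin{pmatrix}1+zn&0\\0&1+z\end{pmatrix}.
$$

Suppose that $X_h$ has the symbol $\mathsf x$ and is bounded from $\cH$ to $\cH^{2d}$. We claim that
\begin{equation}\label{trace}
h^d\Tr X_h\to(2\pi)^{-d}\int_{\Omega\times\R^d}\Tr\mathsf x(\rho)\,d\rho.
\end{equation}
Indeed, since $\mathsf r\cE=I$,
$$
\Tr X_h=\Tr(\cE X_h\mathsf r)=(2\pi h)^{-d}\sum_c\int\langle\cE X_h\mathsf r\,\psi_\rho c,\psi_\rho c\rangle\,d\rho,
$$
where $c$ runs over the standard basis of $\C^2$. The integrand vanishes if $x$ is farther than $\sqrt h$ from $\Omega$. It is $O((1+|\xi|)^{-2d})$, because this is a bound for the norm of $\psi_\rho$ in $H_h^{-2d}(\R^d)$. For $x\in\Omega$ it tends to $\langle\mathsf x(\rho)c,c\rangle$. So~\eqref{trace} follows by dominated convergence.

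Let $Y=K+K^*+K^*K$. Write $\frac12\log\max(1+y,\eps^2)=y\,g(y)$, with $g$ continuous. Then
$$
\mathcal L_\eps=\Tr(Yg(Y))=2\Re\Tr(Kg(Y))+\Tr(Kg(Y)K^*).
$$
Both terms are covered by~\eqref{trace}. Hence
$$
h^d\mathcal L_\eps\to U_\eps(z):=(2\pi)^{-d}\int\sum_{i=1}^2\log\max\big(s_i(E(\mathsf s(\rho))),\eps\big)\,d\rho.
$$
The matrix $\mathsf s$ is triangular and is $O(|\xi|^{-2})$ at infinity. By monotone convergence, $U_\eps(z)$ decreases to $U(z)$ as $\eps\to0$. With~\eqref{split}, this proves (i).

\emph{The small singular values.} We show that there is $r_0>0$ such that
\begin{equation}\label{count}
\cN(r)\le Ch^{-d}\big(V(Cr,z_h)+h\big)\qquad\text{for }\sqrt h\le r\le r_0.
\end{equation}
On a subspace of $\cH$ of dimension $\cN(r)$ we have $\|(I+K)X\|\le r\|X\|$, and so $\|(I-S)X\|\le Cr\|X\|$. Put $W=S^2X\in\cD$. Then $\|W-X\|\le Cr\|X\|$ and $P_hW=MS(I-S)X$. For $r_0$ small, the $W$ form a space of dimension $\cN(r)$ on which
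$$
\|W\|_{\cH^2}\le C\|W\|,\qquad\|P_hW\|_{\cH^0}\le Cr\|W\|.
$$

We now remove the Cauchy data of $W=(u,v)$. In normal coordinates $(x',x_d)$ near $\partial\Omega$, let
$$
\Theta=\chi_0(x_d)\,\chi_1(-h^2\Delta_{\partial\Omega}/\kappa).
$$
Here $\chi_0$ is a cutoff equal to $1$ near $x_d=0$, the smooth function $\chi_1$ vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and $\kappa$ is a large constant. The second factor is a semi-classical pseudo-differential operator of order $0$ on $\partial\Omega$ (see~\cite[Chapter 14]{Zw}). Hence $\Theta$ is bounded on $\cH^0$, and $[P_h,\Theta]$ is $O(h)$ from $\cH^2$ to $\cH^0$. The localization to high tangential frequencies gives $\|\Theta W\|_{\cH^0}\le C\kappa^{-1}\|\Theta W\|_{\cH^2}$, with $C$ independent of $\kappa$. Since $\Theta W\in\cD$, Lemma~\ref{lem:Q} yields
$$
\|\Theta W\|_{\cH^2}\le C\|(M+P_h)\Theta W\|_{\cH^0}\le C\kappa^{-1}\|\Theta W\|_{\cH^2}+C_\kappa(r+h)\|W\|.
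$$
We fix $\kappa$ large and obtain $\|\Theta W\|_{\cH^2}\le Cr\|W\|$.

Require the traces of $v$ and $\partial_\nu v$ to be orthogonal to the eigenfunctions of $-\Delta_{\partial\Omega}$ with eigenvalue at most $2\kappa/h^2$. These are $O(h^{1-d})$ linear conditions, and they imply that $W'=(I-\Theta)W$ lies in $H^2_0\oplus H^2_0$. After decreasing $r_0$, the $W'$ form a space $\mathcal V$ with $\dim\mathcal V\ge\cN(r)-Ch^{1-d}$, on which
$$
\|W'\|_{\cH^2}\le C\|W'\|,\qquad\|P_hW'\|\le Cr\|W'\|.
$$

Extend $W'$ by zero, and let $P_{h}^x$ be $P_h$ with its coefficients frozen at $x$. Freezing the coefficients and commuting with $\phi_x$ each cost $O(\sqrt h)$, so
$$
\int\|P_h^x(\phi_xW')\|^2dx\le C(r^2+h)\|W'\|^2.
$$
Let $\widehat{W'}(\rho)=(2\pi h)^{-d/2}\int W'\overline{\psi_\rho}\in\C^2$. By Plancherel's theorem,
$$
\int|\mathsf p(\rho)\widehat{W'}(\rho)|^2d\rho\le Cr^2\|W'\|^2,\qquad\mathsf p=\begin{pmatrix}|\xi|^2-z_hn&-m\\0&|\xi|^2-z_h\end{pmatrix}.
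$$
Hence at least half of $\int|\widehat{W'}|^2=\|W'\|^2$ comes from the set $\Sigma\subset\Omega'\times\R^d$ where the least singular value of $\mathsf p$ is at most $C'r$. On $\Sigma$ the variable $\xi$ is bounded, so $|\det\mathsf p|\le Cr$ there, and $|\Sigma|\le V(Cr,z_h)$. Summing over an orthonormal basis of $\mathcal V$ and using Bessel's inequality gives $\dim\mathcal V\le4(2\pi h)^{-d}|\Sigma|$. This proves~\eqref{count}.

Under the hypotheses of (ii), \eqref{count} gives $\cN(r)\le Ch^{-d}r^\theta$ for $\sqrt h\le r\le r_0$, after decreasing $r_0$. Also $\cN(r)=0$ for $r\le\|(I+K)^{-1}\|^{-1}$. So, for $\eps\le r_0$, \eqref{crude} gives
$$
h^d\int_0^\eps\cN(r)\frac{dr}r\le C\eps^\theta+Ch^{\theta/2}\big(1+\log^+\|P_h^{-1}\|\big).
$$
We let $h\to0$ and then $\eps\to0$ in~\eqref{split}, and (ii) follows.\qed

\subsection{Proof of Lemma \ref{lem:generic}}

Let $(u,v)\ne0$ lie in the kernel of $P_n(0)$. Then $v$ is harmonic and nonzero, and $-\Delta u=mv$ with $u\in H_0^2$. So $\int mvv'=0$ for every harmonic $v'\in L^2(\Omega)$. If $(u',v')$ lies in the kernel of $P_{n'}(0)$, it follows that
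\begin{equation}\label{orth}
\int_\Omega(n-n')vv'\,dx=0.
\end{equation}

For $k\ge1$, let $\Sigma_{k,j}$ be the set of $\omega$ such that $n_\omega$ is admissible, the kernel has dimension $k$, and $\int_\Omega e_jv^2\ne0$ for some element of the kernel. A nonzero integrable function has a nonzero Fourier coefficient, so these sets cover the admissible $n_\omega$ for which $P(0)$ is not invertible. The kernel of a Fredholm operator varies continuously as long as its dimension is constant. Hence $\Sigma_{k,j}$ is a Borel set.

Suppose that points of $\Sigma_{k,j}$ accumulate at some $\omega\in\Sigma_{k,j}$ along a line parallel to the $\omega_j$ axis. Take $v$ with $\int e_jv^2\ne0$ in the kernel at $\omega$, and $v'\to v$ in the kernels at these points. Then~\eqref{orth} gives $\int e_jvv'=0$, which is impossible in the limit. So $\Sigma_{k,j}$ meets each such line in a countable set, and it has probability zero.

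Now fix $z\notin\R$. On the set defining $V(r,z)$ we have $||\xi|^2-zn(x)|\le Cr$. For each $x$ this confines $\xi$ to a set of measure $O(r)$, since $d\ge2$. It also forces $|\Im(zn(x))|\le Cr$. Write $n_\omega=n^\flat+\sigma_0\omega_0$, where $n^\flat$ does not depend on $\omega_0$. Let $\mu$ be the image of the Lebesgue measure of $\Omega'$ under $x\mapsto-\Im(zn^\flat(x))/\Im z$. Then
$$
V(r,z)\le Cr\,\mu\big([\sigma_0\omega_0-Cr,\ \sigma_0\omega_0+Cr]\big).
$$
By Lebesgue's differentiation theorem, this is $O(r^2)$ for almost every $\omega_0$.\qed

\subsection{Proof of Lemma \ref{lem:key}}

Write $P=P_{h,n}(z)$. Put $\iota f=(f,0)$ and $\varpi(u,v)=zu+v$, and define $G=\varpi P^{-1}\iota$ on $L^2(\Omega)$. Since $P_{h,n+a}(z)=P-\iota a\varpi$, the hypothesis says that
\begin{equation}\label{hyp}
I-\zeta aG\ \text{ is invertible for }|\zeta|\le\tau\text{ and }a=e_j+e_l,\ j,l\in J.
\end{equation}

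\emph{Step 1: $G$ is symmetric and controls $P^{-1}$.} If $W=(u,v)\in\cD$, $PW=(f,g)$ and $w=\varpi W$, then
\begin{equation}\label{uw}
(-h^2\Delta-z)u=f+mw.
\end{equation}
As $u\in H^2_0$ and $z\in F$, this gives $\|W\|\le C(\|f\|+\|w\|)$. So $\|P^{-1}\iota\|\le C(1+\|G\|)$. For general data, let $v_0$ solve $(-h^2\Delta-z)v_0=g$ with the Dirichlet condition. Then $P^{-1}(f,g)=(0,v_0)+P^{-1}\iota(f+mv_0)$. Hence
\begin{equation}\label{PG}
\|P^{-1}\|\le C(1+\|G\|).
\end{equation}

Take two solutions $W$ and $W'$ with $g=g'=0$. Multiply~\eqref{uw} by $w'=zu'+v'$ and use $\int v'(-h^2\Delta-z)u=0$. This gives
$$
\int f\,Gf'=z\int u'(-h^2\Delta-z)u-\int mww'.
$$
The right side is symmetric in the two solutions, so $G$ equals its transpose $G^t$.

\emph{Step 2: a Bernstein inequality.} We claim that, for $W\in\cD\cap\cH^s$ and $w=\varpi W$,
\begin{equation}\label{bern}
\|h\nabla w\|_\infty\le C\|w\|_\infty+Ch^{-d/2}\|PW\|_{\cH^{s-2}}.
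\end{equation}
Fix $x_0\in\Omega$ and let $\varphi=\exp\big(-\eps(1+|x-x_0|^2/h^2)^{1/2}\big)$, with $\eps\le 1$. Then $\varphi P\varphi^{-1}=P+\eps B$, where $B$ is a scalar operator, bounded from $H_h^{j+1}$ to $H_h^j$ uniformly in $x_0$ and $\eps$. Apply Lemma~\ref{lem:Q} to $Q\varphi W=(M-\eps B)\varphi W+\varphi PW$. After interpolating the norm of $\cH^{s-1}$ between those of $\cH^s$ and $\cH$, we find
$$
\|\varphi W\|_{\cH^s}\le C\|\varphi W\|+C\|PW\|_{\cH^{s-2}}.
$$
By~\eqref{uw}, $(-h^2\Delta-z+\eps B)\varphi u=\varphi f+m\varphi w$. On $H_0^2$ we have $\|\cdot\|_{H^1_h}\le C\|(-h^2\Delta-z)\cdot\|$. Fixing $\eps$ small, we deduce
$$
\|\varphi W\|\le C(\|f\|+\|\varphi w\|)\le C\|f\|+Ch^{d/2}\|w\|_\infty.
$$
The Sobolev inequality $|h\nabla(\varphi w)(x_0)|\le Ch^{-d/2}\|\varphi w\|_{H^s_h}$ now gives~\eqref{bern}.

\emph{Step 3: approximation by an operator of finite rank.} Let $\Pi=\mathsf r\Pi_0\cE$, where $\Pi_0$ projects onto the frequencies $|j|\le h^{-2}$ on the torus. It is bounded on $L^2$, its rank is $O(h^{-2d})$, and
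\begin{gather*}
\|\Pi f\|_\infty\le Ch^{-d}\|f\|,\qquad\|\Pi f\|_{C^1}\le Ch^{-d-2}\|f\|,\\
\|(I-\Pi)f\|\le Ch^s\|f\|_{H^s_h},\qquad\|(I-\Pi)f\|_{C^1}\le Ch^{s-d-2}\|f\|_{H^s_h}.
\end{gather*}
Put $\delta=1+h^s\|G\|$ and $k=s/2+1$. By~\eqref{res},
\begin{equation}\label{iter}
P^{-1}=\sum_{i<k}S^iT+S^kP^{-1}.
\end{equation}
With~\eqref{PG} this gives $\|(I-\Pi)G\|\le C\delta$. Let $\Gamma=\Pi G\Pi^t$ and $G'=G-\Gamma$. Since $G'=(I-\Pi)G+\Pi((I-\Pi)G)^t$, we have
\begin{equation}\label{G'}
\|G'\|\le C\delta.
\end{equation}

The kernel $\gamma(x,y)$ of $\Gamma$ is smooth and symmetric. We have $\gamma(\cdot,y)=\Pi Gf_y$, where $f_y$ represents the linear form $f\mapsto(\Pi f)(y)$, so that $\|f_y\|\le Ch^{-d}$. Use~\eqref{iter} to write $P^{-1}\iota f_y=W_0+W$, with $W=S^kP^{-1}\iota f_y$. Then $PW=MS^{k-1}T\iota f_y$, and so
$$
\|W_0\|+\|PW\|_{\cH^{s-2}}\le Ch^{-d},\qquad\|W\|_{\cH^s}\le Ch^{-d}(1+\|G\|).
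$$
The difference $\gamma(\cdot,y)-\varpi W=\Pi\varpi W_0-(I-\Pi)\varpi W$ is therefore $O(h^{-2d-2}\delta)$ in $C^1$. By~\eqref{bern} and the symmetry of $\gamma$,
\begin{equation}\label{bern2}
\|h\nabla_{x,y}\gamma\|_\infty\le C\|\gamma\|_\infty+Ch^{-2d-2}\delta\qquad\text{on }\Omega\times\Omega.
\end{equation}

It suffices to prove that
\begin{equation}\label{goal}
\|G\|\le Ch^{-4d}(\delta+1/\tau).
\end{equation}
Indeed $s>4d$, so the term $h^s\|G\|$ in $\delta$ is then absorbed, and~\eqref{PG} gives the lemma. In proving~\eqref{goal} we may assume that $\|G\|\ge C_1h^{-2d-2}\delta$, with $C_1$ large. Then~\eqref{G'} and~\eqref{bern2} give
\begin{equation}\label{bern3}
\|\gamma\|_\infty\ge\|\Gamma\|/|\Omega|\ge c\|G\|,\qquad\|h\nabla\gamma\|_\infty\le C\|\gamma\|_\infty.
\end{equation}
We shall bound from below and from above the symmetric bilinear form
$$
H(a,b)=\Tr(a\Gamma b\Gamma)=\int_\Omega\int_\Omega a(x)b(y)\gamma(x,y)^2\,dx\,dy.
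$$

\emph{Step 4: the lower bound.} Let $|\gamma|$ attain its maximum at $(x_0,y_0)\in\overline\Omega\times\overline\Omega$. By~\eqref{bern3} and the smoothness of $\partial\Omega$, there are two balls of radius $ch$ contained in $\Omega$, near $x_0$ and $y_0$, on whose product
$$
|\gamma^2-\gamma(x_0,y_0)^2|\le\tfrac14\|\gamma\|_\infty^2.
$$
Let $a$ and $b$ be the Fej\'er kernels of order $\lfloor L/h\rfloor$ centred at the centres of these balls. They are nonnegative and have mass $1$ on the torus. The mass of each outside its ball is at most $C/(cL)$. We fix $L$ so that this is at most $1/10$. Then
$$
|H(a,b)|\ge\big(0.81\cdot\tfrac34-0.19\big)\|\gamma\|_\infty^2\ge c\|G\|^2.
$$
The functions $a$ and $b$ are combinations of the $e_j$, $j\in J$, with bounded coefficients, and $\#J\le Ch^{-d}$. Hence
\begin{equation}\label{lower}
\max_{j,l\in J}|H(e_j,e_l)|\ge ch^{2d}\|G\|^2.
\end{equation}

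\emph{Step 5: the upper bound.} Let $a=e_j+e_l$ with $j,l\in J$. Put $\tau'=c(\delta+1/\tau)^{-1}$, with $c$ so small that $\tau'\le\tau$ and $\tau'\|aG'\|\le1/2$. For $|\zeta|\le\tau'$ let
$$
\Phi(\zeta)=\det\big(I-\zeta(I-\zeta aG')^{-1}a\Gamma\big).
$$
The operator in this determinant equals $(I-\zeta aG')^{-1}(I-\zeta aG)$. By~\eqref{hyp}, $\Phi$ has no zeros in the disc, so $\log\Phi$ is holomorphic there, with $\log\Phi(0)=0$. Since $\Gamma$ has rank $O(h^{-2d})$, we have $\Re\log\Phi\le Ch^{-2d}\tau'\|G\|$. By the Borel--Carath\'eodory inequality, the coefficient of $\zeta^2$ in $\log\Phi$ is $O(h^{-2d}\|G\|/\tau')$. This coefficient equals
$$
-\tfrac12H(a,a)-\Tr(aG'a\Gamma),
$$
and the last trace is $O(h^{-2d}\delta\|G\|)$. By polarization,
$$
\max_{j,l\in J}|H(e_j,e_l)|\le Ch^{-2d}\|G\|(\delta+1/\tau).
$$
Comparing with~\eqref{lower} gives~\eqref{goal}.\qed

\subsection{Proof of Lemma \ref{lem:proba}}

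Let $n_*$ be admissible with $P_{n_*}(0)$ invertible. Shrink the ball $\cO$ of Lemma~\ref{lem:Q} so that $\|P_n(0)^{-1}\|\le C$ on $\cO$. Let $\cO'$ be the concentric ball of half the radius. By Lemma~\ref{lem:generic} and separability, countably many such balls $\cO'$ contain almost every admissible $n_\omega$. So it is enough to treat the pairs $(\omega,z)$ with $n_\omega\in\cO'$ and $z$ in a compact set $F\subset\C\setminus\R$.

By~\eqref{scale} and~\eqref{crude}, $\log|D_{h,n}(0)|\ge-Ch^{-d-4}$ for $n\in\cO$. The mean value inequality on a disc centred at $0$ and containing $F$, together with the upper bound in~\eqref{crude}, gives
\begin{equation}\label{L1}
\int_F\big|\log|D_{h,n}(z)|\big|\,dz\le Ch^{-d-4},
\end{equation}
where $dz$ is the area measure.

Let $J$ be as in Lemma~\ref{lem:key}, and let $a=e_j+e_l$ with $j,l\in J$. Put $\ell=ch^{s+2}$, with $c$ so small that $n+\zeta a\in\cO$ for $n\in\cO'$ and $|\zeta|\le4\ell$. Let $Z(n,z)$ be the number of zeros of $\zeta\mapsto D_{h,n+\zeta a}(z)$ in $|\zeta|\le2\ell$. Jensen's formula gives $Z(n,z)\log2\le Ch^{-d}-\log|D_{h,n}(z)|$. By~\eqref{L1},
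\begin{equation}\label{zeros}
\int_FZ(n,z)\,dz\le Ch^{-d-4}\qquad\text{for }n\in\cO'.
\end{equation}

For $0<\tau\le\ell$, let $\mathcal B_a$ be the set of $(\omega,z)$ such that $n_\omega\in\cO'$, $z\in F$, and $D_{h,n_\omega+\zeta a}(z)=0$ for some $|\zeta|\le\tau$. We estimate its measure for the product of the probability and the area. Put $x_i=\sigma_i\omega_i$, and let $\underline\sigma=\min_{i\in J}\sigma_i$.

Suppose that $j\ne l$. Fix $x_j-x_l$ and all the $x_i$ with $i\ne j,l$. Then $n_\omega=n_1+x_la$, with $n_1$ fixed. Cover the values of $x_l$ for which $n_\omega\in\cO'$ by $O(1/\ell)$ intervals of radius $\ell$ centred at such values. Consider one interval, and let $n$ be the index at its centre. For fixed $z$, the points of the interval that give elements of $\mathcal B_a$ lie within $\tau$ of one of $Z(n,z)$ complex numbers. They form a set of length at most $2\tau Z(n,z)$. We integrate in $z$ using~\eqref{zeros}, add up the intervals, and integrate in the remaining variables. The density of $(x_j,x_l)$ is at most $\underline\sigma^{-2}$, and $x_j-x_l$ is bounded. So $\mathcal B_a$ has measure at most
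$$
C\underline\sigma^{-2}\ell^{-1}h^{-d-4}\tau.
$$
The case $j=l$ is the same with one variable, and gives the same bound.

There are $O(h^{-2d})$ choices of $a$. So the union of the $\mathcal B_a$ has measure at most $C\underline\sigma^{-2}h^{-p}\tau$, with $p=3d+s+6$. Choose $\tau=\underline\sigma^2h^{p+1}$, which is less than $\ell$ for small $h$. The measures are then $O(h)$, and they are summable over $h=2^{-k}$. By the Borel--Cantelli lemma and Lemma~\ref{lem:key}, almost every $(\omega,z)$ satisfies
$$
\|P_h(z)^{-1}\|\le Ch^{-4d-p-1}\underline\sigma^{-2}
$$
for large $k$. Finally $\log\underline\sigma=o(1/h)$, by~\eqref{sigma}.\qed

\section{Proof of Theorem \ref{th:analytic}}

Let $P(\lambda_0)$ be invertible, and put $z_h=h^2\lambda_0$. By~\eqref{scale}, $\|P_h(z_h)^{-1}\|\le Ch^{-4}$. For $\sqrt h\le r\le1$ we have $|\xi|^2\le C\sqrt r$ on the set defining $V(r,z_h)$, so $V(r,z_h)\le Cr^{1/2}$. Lemma~\ref{lem:det}(ii) gives
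\begin{equation}\label{centre}
h^d\log|D_h(z_h)|\to U(0).
\end{equation}

Next we deform the problem. Let $Y\in C_0^\infty(\Omega;\R^d)$ be such that $n$ is analytic and has no zeros near $\supp Y$. The choice $Y=0$ is always allowed. For small $\tau\in\C$ let $\Phi_\tau(x)=x+\tau Y(x)$, and define
$$
n_\tau=n\circ\Phi_\tau,\qquad\Delta_\tau=\sum_{i=1}^d\big({}^t\Phi_\tau'(x)^{-1}\nabla\big)_i^2,\qquad a_\tau(x,\xi)=\sum_{i=1}^d\big({}^t\Phi_\tau'(x)^{-1}\xi\big)_i^2.
$$
Near $\supp Y$ we use the holomorphic extension of $n$. For small $\tau$ we have $\Re a_\tau\ge|\xi|^2/2$. Replace $\Delta$ and $n$ by $\Delta_\tau$ and $n_\tau$ in the definitions of $Q$, $M$, $S$ and $D_h$, and mark the results with a subscript $\tau$.

The coefficients of $Q_\tau-Q$ are $O(\tau)$ and are supported in $\supp Y$. By Lemma~\ref{lem:Q} and interior regularity for $Av=g$, the operator $(Q_\tau-Q)T$ is $O(\tau)$ on $\cH$ and on $\cH^0,\cH^2,\dots,\cH^{s-2}$. So $Q_\tau$ satisfies the conclusions of Lemma~\ref{lem:Q} for $\tau$ in a disc independent of $h$, and $D_{h,\tau}(z)$ is holomorphic in $\tau$. For real $\tau$, the map $\Phi_\tau$ is a diffeomorphism of $\Omega$ equal to the identity near $\partial\Omega$, and it conjugates $S$ to $S_\tau$. Hence $D_{h,\tau}=D_h$ for real $\tau$, and therefore for all $\tau$ in the disc.

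The proof of Lemma~\ref{lem:det}(i) uses only the bounds on $T$ and the symbol of $S$, so it applies to $S_\tau$. Let $U_\tau$ be defined like $U$, with $a_\tau$ and $n_\tau$ in place of $|\xi|^2$ and $n$. We obtain
\begin{equation}\label{uptau}
\limsup_{h\to0}h^d\log|D_h(z_h+z)|\le U_\tau(z)\qquad\text{for all }z.
\end{equation}
Moreover $U_\tau(0)=U(0)$. Indeed, $U_\tau(0)$ is the real part of
$$
2(2\pi)^{-d}\int_{\Omega\times\R^d}\Big(\log\frac{a_\tau}{1+a_\tau}+\sum_{i=1}^d\frac1{i(1+a_\tau)^i}\Big)dx\,d\xi.
$$
This integral is holomorphic in $\tau$. It is constant for real $\tau$, because $(x,\xi)\mapsto(\Phi_\tau(x),{}^t\Phi_\tau'(x)^{-1}\xi)$ preserves the measure.

Apply Jensen's formula to $D_h$ on the unit circle centred at $z_h$. By~\eqref{centre}, \eqref{uptau}, the upper bound in~\eqref{crude} and Fatou's lemma,
$$
\limsup_{h\to0}h^d\sum_j\log^+\frac1{h^2|\lambda_j-\lambda_0|}\le\frac1{2\pi}\int_0^{2\pi}U_\tau(e^{i\vartheta})\,d\vartheta-U_\tau(0).
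$$
We compute the right side by Jensen's formula at each point $(x,\xi)$. It equals
$$
(2\pi)^{-d}\int_{\Omega\times\R^d}\Big(\log^+\frac{|n_\tau|}{|a_\tau|}+\log^+\frac1{|a_\tau|}\Big)dx\,d\xi=\frac2d\,\alpha_\tau,
$$
where
$$
\alpha_\tau=(2\pi)^{-d}\Big(\big|\{|a_\tau|\le|n_\tau|\}\big|+\big|\{|a_\tau|\le1\}\big|\Big).
$$
For any $\eta>1$, all but finitely many eigenvalues satisfy $|\lambda_j-\lambda_0|\le\eta^2|\lambda_j|$. So
$$
2\int_1^tN(r)\frac{dr}r\le\sum_j\log^+\frac{\eta^2t^2}{|\lambda_j-\lambda_0|}+O(\log t).
$$
Taking $h=1/(\eta t)$ and then letting $\eta\to1$, we conclude that
\begin{equation}\label{alphatau}
\limsup_{t\to\infty}\ \frac d{t^d}\int_1^tN(r)\frac{dr}r\le\alpha_\tau.
\end{equation}
With $Y=0$ this is~\eqref{upper}.

Suppose now that $n$ is analytic near $x_0\in\Omega$, and that $\Im(\bar n\nabla n)(x_0)\ne0$. Take $Y=\chi\Im(\nabla n/n)$, where $\chi\ge0$ is a cutoff supported near $x_0$ with $\chi(x_0)>0$. Take $\tau=i\eps$ with $\eps>0$. The first order term of $a_{i\eps}$ in $\eps$ is purely imaginary, so
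$$
|a_{i\eps}|=|\xi|^2\big(1+O(\eps^2)\big),\qquad|n_{i\eps}|=|n|\big(1-\eps\chi|\Im(\nabla n/n)|^2+O(\eps^2)\big).
$$
Therefore
$$
\alpha_{i\eps}=\alpha-\eps\,\frac{d\Vol(B_1)}{2(2\pi)^d}\int_\Omega\chi\,|n|^{d/2}\,|\Im(\nabla n/n)|^2dx+O(\eps^2).
$$
This is less than $\alpha$ for small $\eps$, and~\eqref{alphatau} gives the strict inequality.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\arg n$ is not constant, then $\Im(\bar n\nabla n)\ne0$ at some point, because $\Omega$ is connected. If the spectrum is discrete, the inequality~\eqref{upper} is then strict, which is incompatible with~\eqref{weyl}.

If $\arg n$ is constant, $C_e$ is a half-line, and the spectrum is discrete by Theorem~\ref{th:ro}. For $z\notin C_e\cup[0,\infty)$, the same theorem and~\eqref{scale} give $\|P_h(z)^{-1}\|\le Ch^{-4}$. We may choose the extension of $n$ to have constant argument and no zeros, and then $V(r,z)=0$ for small $r$. So Lemma~\ref{lem:det}(ii) applies for almost every $z$, and we conclude as in~\eqref{vague}.
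\end{proof}

It remains to justify Remark~\ref{rem:ex}. On the unit ball, the indices $n_\tau=3+\tau(x_1+ix_2)$ are admissible for $|\tau|<2$. For $h$ small, $D_{h,n_\tau}(z)$ is holomorphic in $\tau$ near the closed unit disc. For $|\tau|=1$ these indices differ only by rotations, so the determinant is constant on the unit circle. It is therefore constant in the disc, and $n_1$ and $n_0=3$ have the same eigenvalues, with the same multiplicities. By~\cite[Remark 1]{Ro2}, all but finitely many of them lie in any given conic neighbourhood of $(0,\infty)$. The statement about the perturbed index is Theorem~\ref{th:weyl}.

\end{document}
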